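\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q^3(c)}
\newcommand{\Sp}{\mathbb S}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title{Bour's family and the isometric embedding problem for the horizons of rotating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{53A05, 53C42, 83C57}
\keywords{Isometric immersions, metrics of revolution, Kerr horizon, Weyl's problem.}

\begin{abstract}
We prove that the horizon of a Kerr black hole with $|a|>\sqrt3\,m/2$ has no isometric immersion of class $C^2$ in the Euclidean space $\R^3$. Smarr showed in 1973 that it cannot be realized as a surface of revolution; here no symmetry of the immersion is assumed. The obstruction is global, since every point of the horizon has a neighborhood that embeds. More generally, consider a metric of revolution on the sphere whose curvature exceeds a constant $c\le 0$ on a connected zone and falls below $c$, with nonzero derivative, outside it. We show that it can be immersed in the three-dimensional space form of curvature $c$ if and only if this zone reaches both poles. We then determine which Kerr--Newman horizons can be immersed in a given hyperbolic space, and which Boyer--Lindquist spheres can be immersed in $\R^3$.
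\end{abstract}

\maketitle

\section{Introduction and preliminaries}
A metric of revolution on the two-sphere is a Riemannian metric invariant under the rotations about an axis, and one may ask, as for any other metric, whether it is induced by an immersion in $\R^3$. For positive Gauss curvature this is the problem of Weyl (1916), solved by Lewy, Alexandrov, Nirenberg and Pogorelov (see \cite{HH}). When the curvature changes sign no general criterion is known. There is always an isometric embedding of class $C^1$, by the theorem of Nash and Kuiper \cite{Ku}. Metrics without $C^2$ immersions have been constructed (see \cite{GR,Po}) and, recently, so has a smooth metric with no smooth local immersion \cite{OA}. These examples are designed for the purpose, and they do not tell us how to decide the question for a metric given in advance.\\

A well-known metric of this kind comes from general relativity. In 1973 Smarr \cite{Sm} found that the horizon of a Kerr black hole with mass $m$ and rotation parameter $a$ has two polar caps of negative curvature when $|a|>\sqrt3\,m/2$, and that it is then not isometric to a surface of revolution in $\R^3$ (see also \cite{En}). Since the curvature changes sign, the rigidity of convex surfaces does not apply, and an immersion need not inherit the symmetry of the metric. Nevertheless it is often stated that there is no embedding at all, and a numerical search in \cite{BAS} found none.\\

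The only argument we know that addresses non-symmetric embeddings is in \cite[Section~II]{Fr}, and it is quoted in \cite{GHR}. It concludes that no neighborhood of a negatively curved pole can be embedded in $\R^3$. This conclusion is false: the horizon is real analytic, so by the Janet--Cartan theorem (see \cite{HH}) each of its points has a neighborhood with an analytic isometric embedding. We locate the error in Remark~\ref{rem-frolov}; it does not affect the main result of \cite{Fr}, an embedding in $\R^4$. Thus, to our knowledge, the problem in $\R^3$ has remained open.\\

Two related questions are in the same state. Gibbons, Herdeiro and Rebelo \cite{GHR} embedded the horizon, as a surface of revolution, in hyperbolic spaces of sufficiently negative curvature, and one may ask whether a less curved space would do without symmetry. Also, the Brown--York energy of a sphere is defined through an isometric embedding in $\R^3$. The Boyer--Lindquist spheres close to a rapidly rotating horizon have negative curvature at the poles \cite{YL}, so that, as observed in \cite{MRWY}, such an embedding may fail to exist.\\

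Our purpose is to settle these three questions. We use the index method of Cohn-Vossen \cite{CV}, who proved the rigidity of ovaloids by counting the zeros of the difference of two second fundamental forms. Here there is no second closed surface to compare with. We take instead the rotational members of Bour's family \cite{Bo} of surfaces locally isometric to the given one (see also \cite{DD}). They do not close up, but their second fundamental forms are well defined on zones of the sphere. The idea of comparing a surface, at each point, with the osculating member of a family was developed by G\'alvez and Mira in \cite{GM}. The main difficulty is to carry the count across the parallel where the curvature changes sign, on which a $C^2$ immersion may have planar points.\\

In Section~\ref{sec2} we write the structure equations, describe Bour's family and prove two results on indices. Section~\ref{sec3} contains the non-existence theorem (Theorem~\ref{main}) and the resulting criterion for metrics of revolution on the sphere (Corollary~\ref{sphere}). In Section~\ref{sec4} we apply the criterion to the Kerr--Newman spacetimes and obtain Theorem~\ref{kerr}, which gives the exact range of parameters in each of the three questions. In particular, \emph{the Kerr horizon has a $C^2$ isometric immersion in $\R^3$ if and only if $|a|\le\sqrt3\,m/2$} (Corollary~\ref{smarr}).

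\section{Metrics of revolution in Euclidean and hyperbolic spaces}\label{sec2}
For $c\le0$, let $\Q$ be the simply connected space form of curvature $c$. We regard it as $\R^3$ if $c=0$, and as a sheet of the hyperboloid $\langle x,x\rangle=1/c$ in Minkowski space if $c<0$. We write a smooth metric of revolution in natural parameters,
\begin{equation}\label{metric}
g=du^2+U(u)^2\,dt^2,\qquad t\in\Sp^1=\R/2\pi\mathbb Z,
\end{equation}
where $u$ is the distance from a pole. At a pole $U=0$ and $|U'|=1$. The Gauss curvature is $K=-U''/U$, and we put
\begin{equation}\label{W}
W=U'^2+c\,U^2,\qquad\text{so that}\qquad W'=-2(K-c)\,U\,U'.
\end{equation}

Let $f$ be an isometric immersion of $g$ in $\Q$ of class $C^2$, with unit normal $N$. We write its second fundamental form as
$$\II=\ell\,du^2+2U\tau\,du\,dt+U\lambda\,dt^2,$$
where $\ell,\tau,\lambda$ are continuous functions of both $u$ and $t$. The equations of Gauss and Codazzi are
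\begin{align}
\ell\,\lambda&=U\,(K-c+\tau^2),\label{gauss}\\
\lambda_u-\tau_t&=U'\ell,\label{cod1}\\
U\tau_u+2U'\tau&=\ell_t.\label{cod2}
\end{align}
They remain valid for $C^2$ immersions, the last two in the sense of distributions. Indeed the frame $f_u$, $f_t/U$, $N$ is of class $C^1$, and the equations come from the identity $d\langle dE,E'\rangle=-\langle dE\wedge dE'\rangle$, which holds for $C^1$ vector functions by approximation.

The immersion is smooth wherever $K>c$. To see this, let $v$ be a constant vector and $\varphi=\langle f,v\rangle$. Then $\nabla^2\varphi+c\,\varphi\,g=\langle N,v\rangle\,\II$, whence
$$\det{}_g(\nabla^2\varphi+c\,\varphi\,g)=(K-c)\big(\langle v,v\rangle-c\,\varphi^2-|\nabla\varphi|^2\big).$$
This equation is elliptic where $K>c$ and $\langle N,v\rangle\neq0$. A $C^2$ solution of a smooth elliptic equation of second order in two variables is smooth, by \cite{Ni} and the Schauder theory. At a given point it suffices to apply this to a basis of vectors $v$ with $\langle N,v\rangle\ne0$.\\

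For every constant $s$, equations \eqref{gauss}--\eqref{cod2} have on the set $\{W<s\}$ the solution
\begin{equation}\label{bour}
\tau=0,\qquad \lambda=\lambda_s:=\sqrt{s-W},\qquad \ell=\ell_s:=\frac{U\,(K-c)}{\lambda_s}.
\end{equation}
These are the second fundamental forms of the rotational members of Bour's family. In $\R^3$, the corresponding surface has distance $U/\sqrt s$ from the axis and angle of rotation $\sqrt s\,t$. To compare $f$ with them we introduce the maps
$$X_s=(\tau,\ \lambda-\lambda_s)\in\R^2 .$$
Indices and degrees will be computed with the orientation given by $(u,t)$. The following is the local part of Cohn-Vossen's argument.

\begin{prop}\label{index}
Let $J$ be an open interval on which $U>0$, $K>c$ and $W<s$, and choose $N$ so that $\II$ is positive definite on $J\times\Sp^1$. Then either $X_s$ vanishes identically on $J\times\Sp^1$, or its zeros are isolated and have negative index.
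\end{prop}
\begin{proof}
Put $y=\lambda-\lambda_s$. From \eqref{gauss} we have
$$\ell-\ell_s=\frac{U\tau^2-\ell_s\,y}{\lambda},\qquad \ell_t=\frac{2U\tau\,\tau_t-\ell\,y_t}{\lambda}.$$
Hence, by \eqref{cod1} and \eqref{cod2}, both $y_u-\tau_t$ and $U\tau_u+(\ell/\lambda)\,y_t$ are linear combinations of $\tau$ and $y$ with smooth coefficients. Up to terms of the same kind, these two expressions are the differential and the divergence of the form $\omega=\tau\,du+y\,dt$ for the metric $du^2/U+(\lambda/\ell)\,dt^2$. Let $z=x_1+ix_2$ be a conformal coordinate for this metric and write $\omega=\omega_1dx_1+\omega_2dx_2$. Then $\phi=\omega_1-i\omega_2$ satisfies an equation $\phi_{\bar z}=A_1\phi+A_2\bar\phi$ with smooth coefficients.

By the similarity principle \cite[Chapter III]{Ve}, a solution of such an equation is locally the product of a holomorphic function and a continuous function without zeros. Since $J\times\Sp^1$ is connected, either $\omega\equiv0$ or every zero of $\phi$ is isolated and has positive index. The index of $(\omega_1,\omega_2)$ is the opposite one, and it does not depend on the coordinates.
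\end{proof}

If a path in $\R^2\setminus\{0\}$ has both endpoints in the open upper half-plane, we define its \emph{winding number} by closing it with a segment. This integer is additive under concatenation, and is invariant under homotopies of such paths. We shall need an estimate for it when the path is a gradient. The proof is a count of boundary extrema in the manner of Morse \cite{Mo}; we give it in full because there may be infinitely many critical points on one side of the rectangle.

\begin{prop}\label{count}
Let $F(u,t)$ be a $C^1$ function on $[\alpha,\beta]\times[t_1,t_2]$. Suppose that $\nabla F\neq0$ where $u<\beta$, that $F_t>0$ on the sides $t=t_1$ and $t=t_2$, and that $F(\beta,\cdot)$ is strictly increasing. Then the path $t\mapsto (F_u,F_t)(\alpha,t)$ has nonnegative winding number.
\end{prop}
\begin{proof}
Let $G(t)$ be a smooth function, $C^1$-close to $F(\alpha,\cdot)$, with nondegenerate critical points and distinct critical values. Add to $F$ the function $\chi(u)\,(G(t)-F(\alpha,t))$, where $\chi=1$ near $\alpha$ and $\chi=0$ near $\beta$. This affects neither the hypotheses nor the winding number, so we may assume $F(\alpha,\cdot)=G$. Let $n_-$ and $n_+$ be the numbers of local minima and of local maxima of $G$ at which $F_u>0$. The path crosses the positive horizontal axis upwards at the former and downwards at the latter. Its winding number is therefore $n_--n_+$.

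Extend $F$ to the half-strip $S=[\alpha,\beta]\times(-\infty,t_2]$ by $F(u,t)=F(u,t_1)+t-t_1$ for $t\le t_1$. By the hypotheses, $F$ has no local extremum in the interior of $S$, and every local minimum of $F$ on $S$ is one of the $n_-$ points above. We call \emph{vertices} these points, together with a symbol $\infty$. Each set $S_h=\{F<h\}$ has exactly one unbounded component, to which we assign $\infty$. Each bounded component contains a local minimum. So every component of $S_h$ contains a vertex.

Let $p$ be one of the $n_+$ maxima and let $h=F(p)$. Two short arcs of the side $u=\alpha$, just before and just after $p$, lie in $S_h$. We claim that they lie in different components. Otherwise a simple arc in $S_h$, together with a segment of that side through $p$, would form a Jordan curve in $S$ on which $F\le h$. Its inside lies in the interior of $S$ and contains points where $F>h$, because $F_u(p)>0$. Thus $F$ would have an interior local maximum, which is impossible.

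Choose a vertex in each of these two components and join them by an edge, which we label $h$. For every $h'>h$ the ends of this edge lie in the same component of $S_{h'}$. We obtain a graph with $n_-+1$ vertices and $n_+$ edges with distinct labels. If it had a cycle, and $h$ were the largest label in the cycle, the other edges would show that the ends of the edge $h$ lie in the same component of $S_h$. Hence the graph is a forest, and $n_+\le n_-$.
\end{proof}

\section{A Cohn-Vossen type theorem}\label{sec3}
We now prove that a polar cap on which $K<c$ cannot be immersed together with a sufficiently wide zone on which $K>c$.

\begin{thm}\label{main}
Let $c\le0$ and $0<u_0<u_1$. Let \eqref{metric} be a smooth metric on the open disc $D=\{u<u_1\}$ such that
$$K<c\ \text{ on }[0,u_0),\qquad K'(u_0)>0,\qquad K>c\ \text{ on }(u_0,u_1).$$
\begin{enumerate}
\item[(i)] If $\limsup_{u\to u_1}W(u)\ge W(u_0)$, then $D$ has no $C^2$ isometric immersion in $\Q$.
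\item[(ii)] If the metric extends smoothly to a sphere by adding a second pole at $u=u_1$, then this sphere has no $C^2$ isometric immersion in $\Q$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that there is such an immersion, and choose $N$ so that $\II$ is positive definite on the zone $Z=(u_0,u_1)\times\Sp^1$. By continuity and \eqref{gauss},
\begin{equation}\label{rim}
\ell\ge0,\qquad\lambda\ge0,\qquad \ell\,\lambda=U\tau^2\qquad\text{on the parallel }u=u_0 .
\end{equation}
Since $K<0$ on $[0,u_0)$, we have $U'\ge1$ on $[0,u_0]$. We put $s_0=W(u_0)$. We shall compute in two ways the winding number of
$$X=(\tau,\lambda)$$
along the parallels of the cap $u<u_0$.

\subsection*{Step 1}\emph{Along every parallel with $0<u<u_0$, the winding number of $X$ is $-2$.}

By \eqref{gauss}, for $0<u<u_0$ we have
\begin{equation}\label{cap}
\ell\,\lambda=U\,(K-c)<0\qquad\text{at the points where }\tau=0 .
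\end{equation}
So $X$ has no zeros there, and its winding number does not depend on $u$. Let $k_1>0>k_2$ be the principal curvatures at the pole, and measure $t$ from the first principal direction. As $u\to0$, the loop $(\tau,\lambda/U)$ converges uniformly to
$$\Big(0,\frac{k_1+k_2}2\Big)-\frac{k_1-k_2}2\,(\sin2t,\ \cos 2t).$$
This circle encloses the origin and is described twice, clockwise.

\subsection*{Step 2}\emph{If $\tau$ does not vanish identically on $Z$, then $\lambda^2+W>s_0$ at every point of $Z$ where $\tau=0$.}

First let $s<s_0$ with $s\ne1$, and let $J=(\alpha,\beta)$ be a component of $\{u\in(u_0,u_1):W(u)<s\}$. Since $W(u_0)>s$, we have $\alpha>u_0$ and $\lambda_s(\alpha)=0$. Hence $\lambda-\lambda_s>0$ on the parallels near $u=\alpha$. If $\beta<u_1$, as always happens in case (i), the same holds near $u=\beta$. If $\beta=u_1$ we are in case (ii), where $W\to1$ and $\lambda\to0$ at the second pole. Then $s>1$, and $\lambda-\lambda_s<0$ on the parallels near $u=\beta$.

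In all cases $X_s$ has no zeros, and has winding number zero, on the parallels near the two ends of $J$. So the sum of the indices of its zeros in $J\times\Sp^1$ is zero. By Proposition~\ref{index}, there are no zeros.

Now suppose that $\tau=0$ and $s:=\lambda^2+W\le s_0$ at a point $p\in Z$. Then $X_s(p)=0$. Let $J$ be the component of $\{u\in(u_0,u_1):W(u)<s\}$ that contains $u(p)$. If $X_s\equiv0$ on $J\times\Sp^1$, then $J$ has no endpoint in $(u_0,u_1)$, since at such an endpoint $\lambda_s$ vanishes and $\lambda$ does not. This would give $\tau\equiv0$ on $Z$. Therefore $p$ is an isolated zero of nonzero index. It follows that $X_{s'}$ has a zero near $p$ for all $s'$ slightly smaller than $s$, contrary to what we have just proved.

\subsection*{Step 3}\emph{There is no interval $[t_1,t_2]$ on which $\ell(u_0,\cdot)>0$ and such that $\tau(u_0,t_1)>0>\tau(u_0,t_2)$.}

Suppose that there is one. Then $\tau\not\equiv0$ on $Z$, so Step 2 applies. Take a rectangle $R=[u_0,u_0+\delta]\times[t_1,t_2]$ so thin that $\tau>0$ on its side $t=t_1$, $\tau<0$ on its side $t=t_2$, and $U'>0$ on $R$. By \eqref{W}, $W\le s_0$ on $R$. For $s>s_0$ the map $X_s$ is continuous on $R$, and its second component has the sign of $\lambda^2+W-s$.

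At the zeros of $\tau$ on the side $u=u_0$ we have $\lambda=0$ by \eqref{rim}, so this sign is negative. At the zeros of $\tau$ on the side $u=u_0+\delta$ it is positive if $s$ is close to $s_0$, by Step 2 and compactness. Let $(\bar u,\bar t)$ be the center of $R$. Without creating zeros on $\partial R$, we can deform linearly first the second component of $X_s$ into $u-\bar u$, and then the first into $\bar t-t$. The map $(\bar t-t,\,u-\bar u)$ has degree $+1$. On the other hand, Proposition~\ref{index} shows that the degree of $X_s$ on $R$ is at most zero, a contradiction.

\subsection*{Step 4}\emph{Define $\ell_*>0$ by $\ell_*^2=U(u_0)K'(u_0)/U'(u_0)$, and let $I=[t_1,t_2]$ be an interval on which $\ell(u_0,\cdot)<\ell_*$. Then $\lambda(u_0,\cdot)>0$ on a dense subset of $I$. If it is positive at $t_1$ and $t_2$, then $X$ has nonnegative winding number along $\{u_0-\delta\}\times I$ for all small $\delta>0$.}

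We correct the form $\tau\,du+\lambda\,dt$ so as to make it closed. Put
$$P(u,t)=\int_{u_0}^uU'(v)\,\ell(v,t)\,dv .$$
By \eqref{cod1}, the continuous form $\tau\,du+(\lambda-P)\,dt$ is closed in the sense of distributions. Hence it is the differential of a $C^1$ function $F$ on $[u_0-\delta,u_0+\delta]\times I$. For small $\delta$ we have $|\ell|\le\ell_0$ on this rectangle, with a constant $0<\ell_0<\ell_*$. Thus $|\ell P|\le\ell_0^2\,|U(u)-U(u_0)|$. Since $U(K-c)/(U(u)-U(u_0))\to\ell_*^2$ as $u\to u_0$, there is $\gamma<1$ such that, for small $\delta$,
\begin{equation}\label{small}
|\ell\,P|\le\gamma\,U\,|K-c|\qquad\text{on }[u_0-\delta,u_0+\delta]\times I.
\end{equation}

For $u>u_0$, equations \eqref{gauss} and \eqref{small} give $\ell\,(\lambda-P)\ge(1-\gamma)\,U(K-c)$, and so $F_t\ge\varepsilon\,(u-u_0)$ for some $\varepsilon>0$. Suppose that $\lambda(u_0,\cdot)$ vanishes on an interval $[t',t'']\subset I$ with $t'<t''$. Then so does $\tau(u_0,\cdot)$, by \eqref{rim}, and
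$$\varepsilon\,(t''-t')(u-u_0)\le F(u,t'')-F(u,t')=\int_{u_0}^u\big(\tau(v,t'')-\tau(v,t')\big)\,dv=o(u-u_0),$$
which is absurd. This proves the first assertion, and shows that $F(u_0,\cdot)$ is strictly increasing.

For $u_0-\delta\le u<u_0$, consider the maps $(\tau,\lambda-\nu P)$ with $0\le\nu\le1$, which join $X$ to $\nabla F$. They have no zeros, since by \eqref{cap} and \eqref{small} we have $|P|<|\lambda|$ where $\tau=0$. If $\delta$ is small, their second components are positive on $[u_0-\delta,u_0]\times\{t_1,t_2\}$. So $X$ and $\nabla F$ have the same winding number along $\{u_0-\delta\}\times I$. It is nonnegative by Proposition~\ref{count}, applied on $[u_0-\delta,u_0]\times I$.

\subsection*{Step 5}\emph{Conclusion.}

Suppose first that $\ell(u_0,\cdot)>0$ on the whole circle. Then $\ell>0$ on the parallel $u=u_0-\delta$ for small $\delta$, and by \eqref{cap} the loop $X$ avoids the ray $\{0\}\times(0,\infty)$. Its winding number is zero, contrary to Step 1. Suppose next that $\ell(u_0,\cdot)<\ell_*$ on the whole circle. By Step 4 there is $t_1$ with $\lambda(u_0,t_1)>0$, and the same step, with $I=[t_1,t_1+2\pi]$, again contradicts Step 1.

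In the remaining case we use the covering of the circle by the open sets $O_1=\{\ell(u_0,\cdot)>0\}$ and $O_2=\{\ell(u_0,\cdot)<\ell_*\}$. Divide the circle into finitely many closed arcs, contained alternately in $O_1$ and in $O_2$. The points of division lie in $O_1\cap O_2$. By Step 4 we can move them slightly so that $\lambda(u_0,\cdot)>0$ at each of them. Then also $\tau(u_0,\cdot)\neq0$ there, by \eqref{rim}. Take $\delta$ so small that the signs of $\lambda$ and $\tau$ at these points, and that of $\ell$ on the arcs in $O_1$, are the same on the parallel $u=u_0-\delta$. The winding number of $X$ along this parallel is the sum of its winding numbers along the arcs.

For small $\delta$, the arcs in $O_2$ give nonnegative contributions by Step 4. Along an arc in $O_1$ the path $X$ avoids the ray $\{0\}\times(0,\infty)$, by \eqref{cap}. Its winding number is therefore $-1$ if it begins with $\tau>0$ and ends with $\tau<0$, and is $0$ or $1$ otherwise. The first possibility is excluded by Step 3. Hence the total winding number is nonnegative, and this contradicts Step 1.
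\end{proof}

\begin{rem}
For $c=0$ the function $U'$ decreases on $(u_0,u_1)$, and the hypothesis in (i) says that $\lim_{u\to u_1}U'(u)\le-U'(u_0)$. Equivalently,
$$\int_{\{K>0\}}K\,dA\ \ge\ 4\pi+2\int_{\{K<0\}}|K|\,dA .$$
\end{rem}

\begin{cor}\label{sphere}
Let $c\le 0$ and let \eqref{metric}, with $u\in[0,L]$, be a smooth metric on the sphere. Suppose that there are $0\le u_0<u_1\le L$ such that $K>c$ on $(u_0,u_1)$, $K<c$ outside $[u_0,u_1]$, and $K'(u_i)\ne0$ whenever $0<u_i<L$. Then the following are equivalent:
\begin{enumerate}
\item the metric has a $C^2$ isometric immersion in $\Q$;
\item $K\ge c$ everywhere;
\item the metric has a $C^2$ isometric embedding in $\Q$ as a surface of revolution.
\end{enumerate}
\end{cor}
\begin{proof}
Suppose that (2) fails. If $\{K<c\}$ is a single cap, then (1) fails by part (ii) of Theorem~\ref{main}. If it consists of two caps, we may assume $W(u_0)\le W(u_1)$ after replacing $u$ by $L-u$, and part (i) applies. So (1) implies (2), and clearly (3) implies (1).

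That (2) implies (3) is the classical construction (compare \cite{En,GHR}). Now $K>c$ on $(0,L)$. By \eqref{W}, at an interior critical point of $W$ we have $U'=0$, and hence $W\le0$. As $W(0)=W(L)=1$, it follows that $W<1$ on $(0,L)$. In cylindrical coordinates the metric of $\Q$ is
$$\frac{d\varrho^2}{1-c\varrho^2}+\varrho^2d\vartheta^2+(1-c\varrho^2)\,dz^2,$$
and the formulas
$$\varrho=U(u),\qquad\vartheta=t,\qquad z=\int\frac{\lambda_1}{1-c\,U^2}\,du,\qquad\text{where }\lambda_1=\sqrt{1-W},$$
define an injective isometric map, smooth away from the poles.

It remains to check that $z$ is of class $C^2$ at a pole, say $u=0$. Put $\kappa=K-c$, so that $\lambda_1^2=2\int_0^u\kappa\,UU'$. If $\kappa(0)>0$, then $\lambda_1$ extends to a smooth odd function of $u$, and $z$ is smooth. If $\kappa(0)=0$, then $\kappa'=O(u)$ gives $\kappa^2=2\int_0^u\kappa\kappa'=O(\lambda_1^2)$. Hence $\lambda_1'=\kappa\,UU'/\lambda_1=O(u)$, so that $z'=O(u^2)$ and $z''=O(u)$, as required.
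\end{proof}

\begin{ex}
For $\varepsilon\ge0$, the function $U(u)=\sin u+\varepsilon\sin^3u$ on $[0,\pi]$ defines a real analytic metric on the sphere, with
$$K=\frac{1-6\varepsilon+9\varepsilon\sin^2u}{1+\varepsilon\sin^2u}.$$
By Corollary~\ref{sphere}, it has a $C^2$ isometric immersion in $\R^3$ if and only if $\varepsilon\le1/6$.
\end{ex}

\section{Horizons of Kerr--Newman black holes}\label{sec4}
We turn to the Kerr--Newman spacetime with mass $m>0$, rotation parameter $a$ and charge $q$, where $a^2+q^2\le m^2$. Its horizon has Boyer--Lindquist radius $r_+=m+\sqrt{m^2-a^2-q^2}$. For $r\ge r_+$ we put
$$\rho=r^2+a^2,\qquad \mu=2mr-q^2>0,\qquad \Delta=\rho-\mu\ge0,$$
and, with $x=\cos\theta$,
$$\Sigma=r^2+a^2x^2,\qquad A=\rho^2-\Delta\,a^2\sin^2\theta=\mu\rho+\Delta\Sigma .$$
The Boyer--Lindquist sphere $S_r$ of radius $r$ carries the real analytic metric
\begin{equation}\label{BL}
\Sigma\,d\theta^2+\frac A\Sigma\,\sin^2\theta\,dt^2,
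\end{equation}
where $t$ still denotes the angle of rotation. The horizon is $S_{r_+}$, and there $\Delta=0$. We begin by studying the sign of the curvature (for $q=0$, compare \cite{YL}).

\begin{prop}\label{curv}
If
\begin{equation}\label{cond}
r^2(r^2+a^2)\ge3a^2(2mr-q^2),
\end{equation}
then the curvature of $S_r$ is positive away from the poles. Otherwise it is negative on two polar caps, positive on the zone between them, and has nonzero derivative on the two parallels that bound this zone.
\end{prop}
\begin{proof}
For \eqref{BL} we have $U^2=(1-x^2)(\Delta+\mu\rho/\Sigma)$ and $U\,du=-\sqrt A\,dx$. Therefore
$$U'=\frac{x\,(\Delta\Sigma^2+\mu\rho^2)}{\Sigma^2\sqrt A},\qquad
K=\frac1{\sqrt A}\,\frac{dU'}{dx}=\frac{\Delta\Sigma^2+\mu\rho^2}{\Sigma^2A}\;E,$$
where
\begin{equation}\label{E}
E=1-\frac{4\mu\rho^2\,(\Sigma-r^2)}{\Sigma\,(\Delta\Sigma^2+\mu\rho^2)}-\frac{\Delta\,(\Sigma-r^2)}{\mu\rho+\Delta\Sigma}.
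\end{equation}
On the equator $\Sigma=r^2$ and $E=1$. At the poles $\Sigma=\rho$ and $E=(r^2\rho-3a^2\mu)/\rho^2$, which is nonnegative exactly when \eqref{cond} holds. If $r>2|a|$, then
$$E\ge1-\frac{5(\Sigma-r^2)}{\Sigma}\ge1-\frac{5a^2}{\rho}>0$$
everywhere, and the assertion follows.

If $r\le2|a|$, then $m\le r\le2m$, and so $\mu-\Delta=4mr-r^2-a^2-2q^2\ge3m^2-2m^2>0$. Hence $\Delta\Sigma^2<\mu\rho^2$. For $r^2<\Sigma\le\rho$, the logarithmic derivative of the first fraction in \eqref{E} with respect to $\Sigma$ is
$$\frac1{\Sigma-r^2}-\frac1\Sigma-\frac{2\Delta\Sigma}{\Delta\Sigma^2+\mu\rho^2}>\frac1{\Sigma-r^2}-\frac2\Sigma\ge0,$$
because $\rho\le2r^2$. The second fraction is nondecreasing. Thus $dE/d\Sigma<0$. Since $d\Sigma/du\neq0$ away from the poles and the equator, the proof is complete.
\end{proof}

\subsection{The solution of the embedding problem}
We can now answer the three questions of the introduction.

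\begin{thm}\label{kerr}
In a Kerr--Newman spacetime with $a^2+q^2\le m^2$:
\begin{enumerate}
\item the sphere $S_r$, $r\ge r_+$, has a $C^2$ isometric immersion in $\R^3$ if and only if \eqref{cond} holds;
\item the horizon has a $C^2$ isometric immersion in $\Q$, $c\le0$, if and only if
\begin{equation}\label{cmax}
c\le\frac{r_+^2-3a^2}{(r_+^2+a^2)^2}.
\end{equation}
\end{enumerate}
When the condition holds, there is an embedding as a surface of revolution. When it fails, there is no immersion even of the open disc obtained by removing one of the two closed caps on which $K\le c$, where $c=0$ in the first case.
\end{thm}
\begin{proof}
The first statement follows from Proposition~\ref{curv} and Corollary~\ref{sphere}. For the second we may assume $a\neq0$, since otherwise the horizon is round. On the horizon $\Delta=0$ and $\mu=\rho$, so that
$$K=\frac{\rho\,(4r_+^2-3\Sigma)}{\Sigma^3},\qquad \frac{dK}{d\Sigma}=-\frac{6\rho\,(2r_+^2-\Sigma)}{\Sigma^4}.$$
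As $|a|\le r_+$, the derivative is negative away from the poles. Thus $K$ is positive on the equator and decreases, with nonzero derivative in between, to its value at the poles. This value is the right-hand side of \eqref{cmax}. So Corollary~\ref{sphere} applies for every $c\le0$ and gives the second statement.

Finally, the metrics \eqref{BL} are symmetric about the equator. When there are two caps we therefore have $W(u_0)=W(u_1)$, and the last assertion is part (i) of Theorem~\ref{main}.
\end{proof}

For $q=0$ and $c=0$, condition \eqref{cmax} becomes $m+\sqrt{m^2-a^2}\ge\sqrt3\,|a|$, and we obtain that Smarr's bound holds without symmetry.

\begin{cor}\label{smarr}
The horizon of a Kerr black hole has a $C^2$ isometric immersion in $\R^3$ if and only if $|a|\le\sqrt3\,m/2$.
\end{cor}

\begin{ex}[The extreme Kerr black hole]
If $q=0$ and $a=m$, the horizon can be immersed in $\Q$ exactly when $c\le-1/(2m^2)$. The limiting value is the one used in \cite{GHR}, which is therefore optimal. The sphere $S_r$ can be immersed in $\R^3$ exactly when $r^3+m^2r\ge6m^3$, that is, from $r\approx1.63\,m$ on. For smaller $r$ there is no Euclidean reference surface of class $C^2$ with which to define its Brown--York energy.
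\end{ex}

\begin{rem}
The metrics of the Kerr horizons depend analytically on $a$ near $\sqrt3\,m/2$. Hence, for every $k$, there are real analytic metrics on the sphere which are arbitrarily $C^k$-close to metrics of positive curvature and have no $C^2$ isometric immersion in $\R^3$.
\end{rem}

\begin{rem}\label{rem-frolov}
The local argument in \cite[Section~II]{Fr} writes the surface as a graph over its tangent plane at the pole, and expands the Killing field in the coordinates of this plane. It asserts that the cubic terms of the field vanish, and deduces that the pole is umbilic. But the Killing equation does not force these terms to vanish. For instance, on the saddle $z=xy$ the field
$$\Big(-y-x^2y+\frac{y^3}3\Big)\frac{\partial}{\partial x}+\Big(x+xy^2-\frac{x^3}3\Big)\frac{\partial}{\partial y}$$
satisfies the Killing equation up to terms of order four, which is beyond the order considered there.
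\end{rem}

\end{document}
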